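\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linesnumbered,noend,boxed]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\EMDuT}{\mathrm{EMDuT}}

\title{A Simple Algorithm for Earth Mover's Distance\\
under Translation on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Earth Mover's Distance under Translation ($\EMDuT$) from a set of $m$
points to a set of $n\ge m$ points is the least total length of a matching of
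some translate of the first set into the second. Bringmann, Staals,
W\k{e}grzycki, and van Wordragen showed how to compute it in $\R^1$ in time
$\Oh(mn(\log n+\log^2 m))$, by tracking an optimal matching with dynamic
lower envelopes.

We give a short proof of their theorem, with the better running time
$\Oh(m(n-m+1)\log n)$. We show that the cost, as a function of the
translation, is the cost of one fixed matching minus $n-m$ monotone functions,
each of which can be computed on its own with a binary heap. We also shorten
the proof of their near-quadratic conditional lower bound.
\end{abstract}

\section{Introduction}

\paragraph{Earth Mover's Distance (EMD).}
Let $B\subset\R$ be a set of $m$ blue points and $R\subset\R$ a set of
$n\ge m$ red points. Their Earth Mover's Distance is
\[
  \EMD(B,R)=\min_{\text{injective }\phi\colon B\to R}\ \sum_{b\in B}|b-\phi(b)|.
\]
The case $m=n$ is called \emph{symmetric}, and the general case
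\emph{asymmetric}. In the symmetric case one matches the points in sorted
order. The difficulty of the asymmetric case lies in choosing the $n-m$ red
points that stay unmatched. Karp and Li~\cite{KarpL75} showed that this can
still be done in time $\Oh(n\log n)$. See~\cite{AggarwalBKKS95,Gouvine23,Angrick26}
for other matching and transportation problems on the line.

\paragraph{Earth Mover's Distance under Translation (EMDuT).}
To search for the pattern $B$ anywhere in $R$, one considers
\[
  \EMDuT(B,R)=\min_{\tau\in\R} f(\tau),
  \qquad\text{where } f(\tau)\coloneqq\EMD(B+\tau,R).
\]
This measure goes back to Cohen and Guibas~\cite{CohenG99}. For the variant
with squared distances, Rote~\cite{Rote10} proved that at most $m(n-m)+1$
optimal matchings arise as $B$ moves along a line. For $\EMDuT$ itself,
Bringmann, Staals, W\k{e}grzycki, and van
Wordragen~\cite[Theorem~1.1]{BSWW24} obtained time $\Oh(n\log n)$ in the
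symmetric case and $\Oh(mn(\log n+\log^2m))$ in the asymmetric case, together
with a near-quadratic conditional lower bound. (They also study higher
dimensions, which we do not consider.) We know of no other algorithm for the
asymmetric case that runs in near-quadratic time.

If $\phi$ need not be injective, one obtains the Chamfer distance under
translation. The blue points then do not interact, and Halevi, Zhang, and
Zhang~\cite{HaleviZZ26} solve this problem in time $\Oh(mn\log(mn))$ by
listing, sorting, and scanning all slope changes of the cost function.

\subsection{Our Results}

\paragraph{Algorithm.}
We show that the slope changes of $f$ are almost as easy to list. This proves
both parts of \cite[Theorem~1.1]{BSWW24} and removes the $\log^2 m$ term.

\begin{theorem}[1D Algorithm]\label{thm:algo}
  For sets $B,R\subset\R$ with $m=|B|\le n=|R|$, the value $\EMDuT(B,R)$, as
  well as a translation and a matching that attain it, can be computed
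  deterministically in time $\Oh(m(n-m+1)\log n)$. This is $\Oh(n\log n)$ in
  the symmetric case and $\Oh(mn\log n)$ in general.
\end{theorem}

Let us compare the two proofs. The algorithm of~\cite{BSWW24} increases $\tau$
while maintaining an optimal matching. Its analysis first shows that partners
only move to the right, by a case analysis on the symmetric difference of two
matchings. The matching is then cut into runs, which split and merge during
the sweep. To predict when a suffix of a run moves, each run is stored in an
Overmars--van Leeuwen structure~\cite{OvermarsL81}, extended with lazy updates
and persistent search trees.

We never follow an optimal matching from one translation to the next, and so
we need none of these steps. Instead, we take the textbook dynamic program for
a fixed translation and look at the differences of adjacent table entries.
They satisfy a recurrence that stays on one diagonal of the table: add a
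non-decreasing function of $\tau$ with three pieces, then take the positive
part (Lemma~\ref{lem:gain}). A heap carries out this recurrence for all $\tau$
at once, with three insertions per step (Lemma~\ref{lem:heap}). The proof is
self-contained, and Algorithm~\ref{alg:main} is the entire algorithm.

Several ingredients have appeared before. For a fixed translation, the idea
that the unmatched points can be chosen in independent subproblems is due to
Karp and Li~\cite{KarpL75}. Lemma~\ref{lem:gain} expresses this idea in a form
in which the subproblems are given by index ranges that do not depend on
$\tau$. The three-piece functions and their suffix sums are used
in~\cite{BSWW24}, there along the runs of the current matching. Our recurrence
has the form of Kadane's maximum suffix sum recurrence~\cite{Bentley84}.
Keeping the slope changes of a function in a heap is a known technique, often
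called the ``slope trick''; see, e.g., Rote~\cite{Rote19}.

\paragraph{Lower bound.}
As a complement, we reprove \cite[Theorem~1.2]{BSWW24}, which assumes the
Orthogonal Vectors Hypothesis (OVH, see Section~\ref{sec:lower}).

\begin{theorem}[1D Lower Bound~\cite{BSWW24}]\label{thm:lower}
  Let $\delta>0$. Unless OVH fails, no algorithm takes $\eps\in(0,1)$ and sets
  $B,R\subset\R$ with $n=|R|\ge|B|=\Omega(n)$ and
  $(1+\eps)$-approximates $\EMDuT(B,R)$ in time
  $\Oh(n^{2-\delta}/\eps^{o(1)})$.
\end{theorem}

Here the construction is essentially that of~\cite{BSWW24}, and our
contribution is only a shorter analysis. We use that some optimal translation
puts a blue point on a red point, and we compare $R$ to its infinite periodic
extension. This makes it unnecessary to treat misaligned or far-away
translations separately.

\subsection{Open Problems}

Our algorithm stores and sorts $\Oh(mn)$ slope changes, although only the
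minimum of $f$ is required. Can $\EMDuT$ be computed in time $\Oh(mn)$ on
sorted input? Is there an equally simple algorithm that uses space $\Oh(n)$?

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and $x_+=\max\{x,0\}$. As in~\cite{BSWW24}, the
model of computation is the Real RAM. A \emph{matching} is an injective map
from blue points to red points. We use two elementary facts.

\begin{fact}\label{fact:median}
  For a fixed matching $\phi$, the cost $\sum_{b\in B}|b+\tau-\phi(b)|$ is
  minimized when $\tau$ is a median of the numbers $\phi(b)-b$. In particular,
  $f$ attains its minimum at $r-b$ for some $r\in R$ and $b\in B$.
\end{fact}

\begin{fact}\label{fact:ramp}
  For $r<r'$, the function
  \[
    x\ \mapsto\ |x-r|-|x-r'| \;=\; (r-r')+2(x-r)_+-2(x-r')_+
  \]
  is non-decreasing. It equals $r-r'<0$ for $x\le r$, and $r'-r>0$ for
  $x\ge r'$.
\end{fact}

\section{Algorithm in One Dimension}\label{sec:algo}

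We sort the input as $b_1<\dots<b_m$ and $r_1<\dots<r_n$, and recall the
standard uncrossing argument.

\begin{lemma}\label{lem:increasing}
  For every translation, some optimal matching is an increasing map.
\end{lemma}
\begin{proof}
  Take an optimal matching $\phi$ that maximizes $\sum_b b\cdot\phi(b)$. If
  $b<b'$ and $\phi(b)>\phi(b')$, then exchanging the two partners increases
  this sum, and by the monotonicity in Fact~\ref{fact:ramp} it does not
  increase the cost. This contradicts the choice of $\phi$.
\end{proof}

\subsection{Symmetric Case}

If $m=n$, the only increasing matching is $b_i\mapsto r_i$. As observed
in~\cite{BSWW24}, Fact~\ref{fact:median} then solves the problem in time
$\Oh(n\log n)$. The algorithm below covers this case as well.

\subsection{Asymmetric Case}

\paragraph{A formula for $f$.}
All quantities in this paragraph are functions of $\tau$, and we omit the
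argument. Let $c_{i,j}\coloneqq|b_i+\tau-r_j|$. For $i\le j$, let $D_{i,j}$ be
the least cost of an increasing matching of $b_1,\ldots,b_i$ into
$r_1,\ldots,r_j$, and let $E_{i,j}$ be the least cost of such a matching that
maps $b_i$ to $r_j$. Then $D_{0,j}=0$, and for $i\ge1$ we have
\begin{equation}\label{eq:dp}
  E_{i,j}=D_{i-1,j-1}+c_{i,j}
  \qquad\text{and}\qquad
  D_{i,j}=\min\{E_{i,i},\ldots,E_{i,j}\}.
\end{equation}
Lemma~\ref{lem:increasing} gives $f=D_{m,n}$.

Moving the partner of $b_i$ from $r_{j-1}$ to $r_j$ saves
$\Delta_{i,j}\coloneqq c_{i,j-1}-c_{i,j}$. We define the \emph{gains} by
$G_{0,j}\coloneqq0$ and
\begin{equation}\label{eq:gain}
  G_{i,j}\coloneqq\bigl(G_{i-1,j-1}+\Delta_{i,j}\bigr)_+
  \qquad\text{for } i\in[m] \text{ and } i<j\le n.
\end{equation}
The key lemma says that $G_{i,j}$ is exactly what the first $i$ blue points
save when $r_j$ becomes available.

\begin{lemma}\label{lem:gain}
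  For $0\le i\le m$ and $i<j\le n$ we have $D_{i,j-1}-D_{i,j}=G_{i,j}$.
\end{lemma}
\begin{proof}
  Fix $\tau$. We first note two properties of the gains, for $1\le i<j$.
  \begin{enumerate}
    \item[(a)] \emph{$G_{i-1,j}\le G_{i,j}$.}
      This is clear for $i=1$. For $i>1$ it follows from~\eqref{eq:gain}, since
      $G_{i-2,j-1}\le G_{i-1,j-1}$ by induction and
      $\Delta_{i-1,j}\le\Delta_{i,j}$ by Fact~\ref{fact:ramp}.
    \item[(b)] \emph{If $G_{i,j}=0$ and $j<n$, then $G_{i,j+1}=0$.}
      Indeed, $G_{i,j}=0$ forces $\Delta_{i,j}\le0$. By Fact~\ref{fact:ramp}
      this implies $b_i+\tau<r_j$, and hence $\Delta_{i,j+1}<0$. Moreover,
      $G_{i-1,j}=0$ by~(a). Thus $G_{i,j+1}=(\Delta_{i,j+1})_+=0$.
  \end{enumerate}
  We now prove the lemma by induction on $i$. The case $i=0$ is trivial. For
  $i\ge1$, equation~\eqref{eq:dp} and the induction hypothesis give
  $E_{i,j-1}-E_{i,j}=G_{i-1,j-1}+\Delta_{i,j}$, and so
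  \[
    G_{i,j}=(E_{i,j-1}-E_{i,j})_+ .
  \]
  Hence (b) says that once the sequence $E_{i,i},\ldots,E_{i,n}$ fails to
  decrease, it never decreases again. Its prefix minima $D_{i,j}$ therefore
  follow the sequence while it decreases, and are constant afterwards. That
  is, $D_{i,j-1}-D_{i,j}=(E_{i,j-1}-E_{i,j})_+=G_{i,j}$.
\end{proof}

Since $D_{m,m}=\sum_i c_{i,i}$, summing the lemma for $i=m$ over
$j=m+1,\ldots,n$ yields
\begin{equation}\label{eq:formula}
  f(\tau)=\sum_{i=1}^m|b_i+\tau-r_i|\;-\;\sum_{k=1}^{n-m}G_{m,m+k}(\tau).
\end{equation}

\paragraph{Representing the gains.}
The \emph{hinge} $(p,a)$, with position $p\in\R$ and slope $a\in\R$, is the
function $\tau\mapsto a\cdot(\tau-p)_+$. Suppose that a function $g$ is given
as a linear function $\ell$ plus a sum of hinges. To \emph{absorb} a hinge
$(p,a)$ means to remove it and add $a\cdot(\tau-p)$ to $\ell$. If we absorb
hinges in order of position, breaking ties arbitrarily, then at every moment
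\begin{equation}\label{eq:absorb}
  g(\tau)=\ell(\tau)\quad
  \text{if all absorbed positions are $\le\tau$ and all remaining ones are $\ge\tau$.}
\end{equation}
In particular, $g(p)=\ell(p)$ at the position $p$ of the leftmost remaining
hinge.

\begin{lemma}\label{lem:heap}
  For each $k\in[n-m]$, we can write $G_{m,m+k}$ as a sum of at most $3m$
  hinges, using $\Oh(m)$ arithmetic and heap operations.
\end{lemma}
\begin{proof}
  For $i=0,\ldots,m$ we maintain a min-heap of hinges, keyed by position, whose
  sum is $G_{i,i+k}$. For $i=0$ the heap is empty. In step $i\ge1$, let $j=i+k$
  and $g=G_{i-1,j-1}+\Delta_{i,j}$, so that our goal is to represent $g_+$. We
  insert the hinges $(r_{j-1}-b_i,\,2)$ and $(r_j-b_i,\,-2)$, and let $\ell$ be
  the constant $r_{j-1}-r_j$. By Fact~\ref{fact:ramp}, $g$ is now $\ell$ plus
  the sum of the heap.

  By Fact~\ref{fact:ramp} and induction on~\eqref{eq:gain}, all gains are
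  continuous and non-decreasing in $\tau$, and so is $g$. To the left of all
  hinges we have $g=r_{j-1}-r_j<0$, and for large $\tau$ we have
  $g\ge\Delta_{i,j}>0$. Thus $g$ has a smallest root $z$, and $g(\tau)<0$ if
  and only if $\tau<z$.

  We absorb the leftmost hinge as long as there is one and its position $p$
  satisfies $\ell(p)<0$. By~\eqref{eq:absorb}, this absorbs exactly the hinges
  with $p<z$, and afterwards $\ell$ agrees with $g$ at $z$ and immediately to
  the left of $z$. Hence $\ell(\tau)=\sigma\cdot(\tau-z)$ for some $\sigma>0$,
  and we can read off $z$ and $\sigma$. We insert the hinge $(z,\sigma)$. The
  heap now sums to $0$ for $\tau\le z$ and to $g$ for $\tau\ge z$, so it sums
  to $g_+=G_{i,j}$.

  Each step inserts three hinges, and each hinge is removed at most once.
\end{proof}

\begin{algorithm}[t]
  \DontPrintSemicolon
  sort $B$ and $R$, and let $F$ be the list of hinges $(r_i-b_i,\,2)$ for $i\in[m]$\;
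  \For{$k=1,\ldots,n-m$}{
    $H\gets$ empty heap\;
    \For{$i=1,\ldots,m$}{
      insert $(r_{i+k-1}-b_i,\,2)$ and $(r_{i+k}-b_i,\,-2)$ into $H$\;
      $\ell(\tau)\gets r_{i+k-1}-r_{i+k}$\;
      \While{$H$ is non-empty and its leftmost hinge $(p,a)$ has $\ell(p)<0$}{
        remove $(p,a)$ from $H$, and add $a\cdot(\tau-p)$ to $\ell(\tau)$\;
      }
      insert (root of $\ell$, slope of $\ell$) into $H$\;
    }
    append $(p,-a)$ to $F$ for every $(p,a)$ in $H$\;
  }
  $\ell(\tau)\gets\sum_{i=1}^m(r_i-b_i-\tau)$\;
  \For{$(p,a)$ in $F$ in order of position}{
    record $f(p)=\ell(p)$, and add $a\cdot(\tau-p)$ to $\ell(\tau)$\;
  }
  \Return the smallest recorded value and its position\;
  \caption{Computing $\EMDuT(B,R)$. The linear function $\ell$ is stored as
  two coefficients.}
  \label{alg:main}
\end{algorithm}

\paragraph{The main algorithm.}
It remains to add up the gains; see Algorithm~\ref{alg:main}.

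\begin{proof}[Proof of Theorem~\ref{thm:algo}]
  The term $|b_i+\tau-r_i|$ is the linear function $r_i-b_i-\tau$ plus the
  hinge $(r_i-b_i,\,2)$. So~\eqref{eq:formula} and Lemma~\ref{lem:heap} express
  $f$ as a linear function plus at most $m+3m(n-m)$ hinges. We sort these hinges
  and absorb them from left to right. By~\eqref{eq:absorb}, this evaluates $f$
  at all their positions in constant time each. Since $f$ is linear between
  consecutive positions and on the two outer rays, and tends to infinity as
  $\tau\to\pm\infty$, the best position $\tau^*$ is an optimal translation. An
  optimal matching is found by evaluating~\eqref{eq:dp} at $\tau^*$ for
  $0\le j-i\le n-m$, in constant time per entry, and tracing back.

  With binary heaps, all of this takes time $\Oh(m(n-m+1)\log n)$. As
  $m(n-m+1)\ge n$, this bound also covers sorting the input.
\end{proof}

Repeated points need no perturbation. Both sides of~\eqref{eq:formula} are
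continuous in the coordinates, so the identity extends to multisets. In
Lemma~\ref{lem:heap} one then skips each step with $r_{j-1}=r_j$, because
$\Delta_{i,j}=0$ there.

\section{Lower Bound in One Dimension}\label{sec:lower}

This section is independent of Section~\ref{sec:algo}. An instance of
Orthogonal Vectors (OV) consists of vectors
$x_0,\ldots,x_{N-1},y_0,\ldots,y_{N-1}\in\{0,1\}^d$, and the question is whether
$x_i\cdot y_j=0$ for some $i,j$.

\begin{hypothesis}[OVH, see~\cite{Williams05,BSWW24}]
  There are no constants $\delta,c>0$ such that OV can be solved in time
  $\Oh(N^{2-\delta}d^c)$.
\end{hypothesis}

As in~\cite{BSWW24}, we encode vectors by mirror-symmetric gadgets and place
these on two arithmetic progressions with slightly different steps. We allow
repeated red points for now, and separate them at the end.

\subsection{Vector Gadgets}

Let $w\coloneqq2d+1$ and $s\coloneqq2d+2$. For $x,y\in\{0,1\}^d$ define
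\begin{align*}
  B(y)&\coloneqq\{\pm w\}\cup\{\pm(2q-y[q]) : q\in[d]\},\\
  R(x)&\coloneqq\{s\text{ copies each of }\pm w\}\cup\{\pm2q: q\in[d]\}
        \cup\{\pm(2q-1): x[q]=0\}.
\end{align*}
Both gadgets lie in $[-w,w]$, and $B(y)$ consists of $s$ points with sum $0$.

\begin{lemma}\label{lem:gadget}
  Let $e\in\Z$. Then $\EMD(B(y)+e,R(x))$ is $0$ if $e=0$ and $x\cdot y=0$, and
  at least $1$ otherwise. If $|e|\ge2w$, it equals $s(|e|-w)$.
\end{lemma}
\begin{proof}
  The value is an integer, and it is $0$ exactly if $B(y)+e\subseteq R(x)$.
  Because of the points $\pm w$, this inclusion requires $e=0$. For $e=0$ it
  fails exactly if $x[q]=y[q]=1$ for some $q$. If $e\ge2w$, then $w$ is a
  nearest red point of every blue point, and it has $s$ copies. So the value is
  $\sum_{b\in B(y)}(b+e-w)=s(e-w)$. The case $e\le-2w$ is symmetric.
\end{proof}

\subsection{Reduction}

By repeating a vector on each side, we may assume that $N=2h+1$ is odd. Let
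$L\coloneqq10w$.
\begin{itemize}
  \item \textbf{Red points:} For $i\in\Z$, \emph{red cell $i$} is
    $R(x_{i\bmod N})+iNL$. Let $R$ be the union of the red cells with
    $-N\le i<2N$. For the analysis, let $R_\infty$ be the union of all red cells.
  \item \textbf{Blue points:} For $0\le j<N$, \emph{blue cell $j$} is
    $B(y_j)+j(N+1)L$. Let $B$ be the union of the blue cells.
\end{itemize}
The construction takes time $\Oh(Nd)$, and $|B|\le|R|$ are both $\Theta(Nd)$.
Our threshold is $\Lambda\coloneqq\sum_{k=1}^h2s(kL-w)=\Oh(N^2d^2)$.

\subsection{Equivalence}

\begin{lemma}\label{lem:equiv}
  If there is an orthogonal pair, then $\EMDuT(B,R)\le\Lambda$. Otherwise,
  $\EMDuT(B,R)\ge\Lambda+1$.
\end{lemma}
\begin{proof}
  Consider a translation $\tau=tL+e$ with $t,e\in\Z$ and $|e|\le2w$. For each
  blue cell $j$ write
  \[
    j(N+1)+t=i_jN+k_j\qquad\text{with } i_j,k_j\in\Z \text{ and } |k_j|\le h.
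  \]
  The $i_j$ are distinct, since the left-hand sides differ by more than $N$.
  The $k_j$ take each value in $\{-h,\ldots,h\}$ once, since
  $k_j\equiv j+t\pmod N$.

  After the translation, the center of blue cell $j$ has offset $k_jL+e$ from
  the center of red cell $i_j$. So its points are within distance $hL+4w$ of all
  points of that red cell, and at distance at least $(h+1)L-4w>hL+4w$ from all
  other points of $R_\infty$. Every red cell has at least $s$ points, and the
  $i_j$ are distinct. Hence it is optimal in $R_\infty$ to match each blue cell
  $j$ into red cell $i_j$. For $k\in[h]$, by Lemma~\ref{lem:gadget} the two
  blue cells with $k_j=\pm k$ together cost
  $s(kL+e-w)+s(kL-e-w)=2s(kL-w)$. Thus, for the index $j$ with $k_j=0$,
  \begin{equation}\label{eq:periodic}
    \EMD(B+\tau,R_\infty)=\Lambda+\EMD\bigl(B(y_j)+e,\,R(x_{i_j\bmod N})\bigr).
  \end{equation}

  Suppose that there is no orthogonal pair. All points are integers within
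  distance $w$ of $L\Z$, so by Fact~\ref{fact:median} some optimal translation
  $\tau$ for $(B,R)$ has the above form. By~\eqref{eq:periodic} and
  Lemma~\ref{lem:gadget}, we get
  $\EMDuT(B,R)\ge\EMD(B+\tau,R_\infty)\ge\Lambda+1$.

  Suppose now that $x_i\cdot y_j=0$. Choose $t=iN-j(N+1)$ and $e=0$. Then
  $i_j=i$ and $k_j=0$, so~\eqref{eq:periodic} equals $\Lambda$. Every blue cell
  $j'$ satisfies $|j'-j|(N+1)<N^2$, and therefore $|i_{j'}-i|\le N$. So the
  matching only uses cells of $R$, and $\EMDuT(B,R)\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Make the red points distinct by moving each by at most $1/(4|B|)$. This
  changes the cost of every matching by at most $1/4$, so by
  Lemma~\ref{lem:equiv} it suffices to distinguish $\EMDuT(B,R)\le\Lambda+1/4$
  from $\EMDuT(B,R)\ge\Lambda+3/4$. A $(1+\eps)$-approximation with
  $\eps=1/(4\Lambda+4)$ does so. We have $n=\Theta(Nd)$ and $1/\eps=\Oh(n^2)$,
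  and we may assume $\delta<1$. An algorithm as in the theorem would therefore
  solve OV in time $(Nd)^{2-\delta+o(1)}$, contradicting OVH.
\end{proof}

\end{document}
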